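\documentclass[12pt]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Que{{\mathbb{Q}}}
\def\Zee{{\mathbb{Z}}}
\def\Ree{{\mathbb{R}}}

\title{The Exact Solution of Waring's Problem\\ for Binary Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{base-$b$ $k$'th power} is a number obtained by writing one block of base-$b$ digits $k$ times in a row. Kane, Sanna, and Shallit proved that a bounded number $W(k)$ of binary $k$'th powers suffices to represent all large multiples of $\gcd(2^k-1,k)$, with a bound that is at least doubly exponential in $k$. We show that the least possible value is $W(k)=2^{k-1}+k$ for all $k\geq 2$. More generally, in every base $b\geq 2$ the answer is exactly $b^{k-1}+k$, and this many summands suffice from $b^{k^{17}}$ onward. We also prove that every integer $N\geq 2^{27}$ is a sum of at most nine binary cubes. Together with a computation of Kane, Sanna, and Shallit, this settles their conjecture on cubes.
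\end{abstract}

\section{Introduction}

In the asymptotic form of Waring's problem, one asks for the least number $G(k)$ of $k$'th powers needed to represent all large integers (see, e.g., \cite{VW}). Showing that $G(k)$ is finite and finding its value are problems of very different difficulty. In this paper we find the corresponding value, for every $k$, when powers are formed by concatenation instead of multiplication.

Fix integers $b,k\geq 2$. A natural number is a {\it base-$b$ $k$'th power} if its base-$b$ expansion, written without leading zeros, is a single block repeated $k$ times. The number of digits in this block is the {\it block length}; the number $0$ has block length $0$. For instance, $365$ is written
$$101\,101\,101$$
in base $2$, so it is a binary cube of block length $3$. Put
$$P(z)=1+z+\cdots+z^{k-1},\qquad c(n)=P(b^n)=\frac{b^{kn}-1}{b^n-1}.$$
The $k$'th powers of block length $n\geq 1$ are then the numbers $a\cdot c(n)$ with $b^{n-1}\leq a<b^n$. The smallest and the largest of them are
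$$s_n=b^{n-1}c(n)\geq b^{kn-1}\qquad\text{and}\qquad M_n=b^{kn}-1.$$
From now on, ``$k$'th power'' always has this meaning.

All $k$'th powers are divisible by
$$E=\gcd\!\left(\frac{b^k-1}{b-1},\,k\right),$$
so only multiples of $E$ can be sums of them. Let $W_b(k)$ be the least $w$ such that all but finitely many positive multiples of $E$ are sums of at most $w$ base-$b$ $k$'th powers.

Madhusudan, Nowotka, Rajasekaran, and Shallit \cite{MNRS} proved that $W_2(2)=4$; their upper bound is a machine computation with finite automata. Kane, Sanna, and Shallit \cite[Theorem 4]{KSS} proved that $W_2(k)$ is finite for all $k$, and indicated how to treat other bases. They note that their bound is at least doubly exponential in $k$, and leave its improvement as a problem. They also conjecture that nine binary cubes suffice for every integer greater than $147615$.

Our main result, Theorem~\ref{main}, is the formula $W_b(k)=b^{k-1}+k$. Thus seven binary cubes suffice for all large integers, and six do not. The conjecture on nine cubes concerns much smaller numbers than that theorem reaches, and we treat it separately in Section~\ref{cubes}.

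\section{The greatest common divisor of a few of the $c(n)$}

By \cite[Theorem 1]{KSS} we have
\begin{equation}
\gcd(c(1),c(2),c(3),\ldots)=E. \label{gcdall}
\end{equation}
Our representations use only a few block lengths, so we need to know when these already give the same gcd. Here and below we use the identity $\gcd(b^i-1,b^j-1)=b^{\gcd(i,j)}-1$.

\begin{lemma}\label{gcdlem}
Let $S$ be a set of positive integers with $\gcd(S)=1$ that meets every residue class modulo $k$. Then $\gcd\{c(m) : m\in S\}=E$.
\end{lemma}

\begin{proof}
Call this gcd $d$. It divides $b^{km}-1$ for all $m\in S$, and so it divides $b^k-1$. Modulo $b^k-1$, the number $c(m)$ depends only on $m \bmod k$. Hence $d$ divides $c(m)$ for every $m\geq 1$, and \eqref{gcdall} gives $d=E$.
\end{proof}

\section{The exact number of summands: proof outline and tools}

Here is our main theorem.

\begin{theorem}\label{main}
For all $b,k\geq 2$ we have
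$$W_b(k)=b^{k-1}+k.$$
More precisely:
\begin{itemize}
\item[(i)] every multiple $N$ of $E$ with $N\geq b^{k^{17}}$ is a sum of at most $b^{k-1}+k$ base-$b$ $k$'th powers;
\item[(ii)] the positive multiples of $E$ that are not sums of fewer than $b^{k-1}+k$ base-$b$ $k$'th powers have positive lower density.
\end{itemize}
\end{theorem}

\begin{proof}[Proof sketch]
No $k$'th power lies strictly between $M_n$ and $s_{n+1}\approx b^{k-1}M_n$. A short representation of a number slightly below $s_{n+1}$ must therefore use $b^{k-1}$ summands of block length $n$. These are all divisible by $c(n)$, and a count shows that $k-1$ more summands cannot reach every admissible class modulo $c(n)$. This gives (ii).

The substance of the theorem is that $k$ more summands do reach every admissible class, if their block lengths $m_1>\cdots>m_k$ are well chosen. This says that a certain box meets every coset of a certain lattice. By transference, it is enough to show that the dual lattice has no short nonzero vector. As in \cite{KSS}, we regard the numbers $c(m)$ as values of the single polynomial $P$. With $m_0=n$, there are three steps:
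\begin{itemize}
\item[(a)] a short dual vector yields a polynomial $G$ of degree less than $k$ that is integral at the $k+1$ points $b^{m_i}$, and close there to a multiple of $P$;
\item[(b)] since there is one more point than interpolation requires, the coefficients of $G$ have unusually small denominators;
\item[(c)] these denominators are too small for two consecutive coefficients of $G$ to differ, so $G$ is itself a multiple of $P$ and the dual vector is zero.
\end{itemize}
Finally, we apply the result with two different choices of the $m_i$, so that the ranges of $N$ covered by consecutive values of $n$ overlap.
\end{proof}

\subsection{Multiples of $c(n)$}

For $b=2$ the following is \cite[Lemma 7]{KSS}.

\begin{lemma}\label{split}
If $X$ is a multiple of $c(n)$ and $s_n\leq X\leq hM_n$ for an integer $h$, then $X$ is a sum of at most $h$ $k$'th powers of block length $n$.
\end{lemma}

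\begin{proof}
The sums of exactly $j$ such powers are the numbers $a\cdot c(n)$ with $jb^{n-1}\leq a\leq j(b^n-1)$. Since $b^n\geq 2b^{n-1}$, we have $(j+1)b^{n-1}\leq j(b^n-1)+1$ for all $j\geq 1$. So no integer $a$ falls between two consecutive ranges.
\end{proof}

\subsection{Choosing the block lengths}

We want block lengths whose differences are large but have only small common factors.

\begin{lemma}\label{slopes}
There are integers $0=u_0<u_1<\cdots<u_k<k^4$, with $u_1=1$ and $u_2=3$, such that the slopes $(u_j-u_i)/(j-i)$ for $0\leq i<j\leq k$ are all different.
\end{lemma}

\begin{proof}
Given $u_0,\ldots,u_{j-1}$, let $u_j$ be the least integer above $u_{j-1}$ for which none of the $j$ new slopes equals one of the $\binom j2$ old ones. The new slopes then also differ from each other. Indeed, if those of $(i,j)$ and $(i',j)$ agreed, both would equal the old slope of $(i,i')$. This rule gives $u_1=1$, $u_2=3$, and $u_j-u_{j-1}\leq 1+j\binom j2\leq j^3$. Hence $u_k<k^4$.
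\end{proof}

For the rest of this section, $T$ and $n$ are integers satisfying
\begin{equation}
k\mid T,\qquad T\geq k^9,\qquad n\geq k^6T, \label{param}
\end{equation}
and we set
$$m_i=n-u_iT-i,\qquad x_i=b^{m_i}\qquad (0\leq i\leq k).$$
Thus $m_0=n$ and $c(m_i)=P(x_i)$. Each $x_i$ with $i\geq 1$ divides $x_{i-1}$, with quotient greater than $4$. Put $L=m_0-m_k$. Then $T<L\leq k^4T$, so
\begin{equation}
m_k=n-L\geq (k^2-1)L. \label{mk}
\end{equation}
The differences $m_0-m_1=T+1$ and $m_1-m_2=2T+1$ are coprime, and $m_i\equiv n-i \pmod k$. Lemma~\ref{gcdlem} therefore gives
\begin{equation}
\gcd(c(m_0),\ldots,c(m_k))=E. \label{gcdm}
\end{equation}

For a two-element subset $e=\{i,j\}$ of $\{0,\ldots,k\}$, write $d_e=|m_i-m_j|$. We claim that
\begin{equation}
\gcd(d_e,d_f)<k^5\qquad\text{whenever } e\neq f. \label{smallgcd}
\end{equation}
Indeed, $d_e=UT+I$ and $d_f=U'T+I'$, where $0<U,U'<k^4$ and $0<I,I'\leq k$, and $U/I\neq U'/I'$ by Lemma~\ref{slopes}. The gcd divides $U'd_e-Ud_f=U'I-UI'$, which is nonzero and less than $k^5$ in absolute value.

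\subsection{Denominators of interpolating polynomials}

We write $\nu_p$ for the $p$-adic valuation.

\begin{lemma}\label{denom}
There is a positive integer $D\leq b^T$ with the following property. If $G(z)=\gamma_0+\gamma_1z+\cdots+\gamma_{k-1}z^{k-1}\in\Que[z]$ takes integer values at $x_0,x_1,\ldots,x_k$, then
$$D\,x_2x_3\cdots x_{\ell+1}\,\gamma_\ell\in\Zee\qquad(0\leq \ell\leq k-1).$$
(For $\ell=0$ the product of the $x_i$ is empty.)
\end{lemma}

\begin{proof}
Define
$$D=\prod_{\{e,f\}}\left(b^{\gcd(d_e,d_f)}-1\right),$$
where the product is over unordered pairs of distinct two-element subsets of $\{0,\ldots,k\}$. There are fewer than $k^4$ factors, so \eqref{smallgcd} gives $D\leq b^{k^9}\leq b^T$.

Since $\deg G<k$, we may omit any one index $s\in\{0,\ldots,k\}$ from Lagrange's formula:
\begin{equation}
G(z)=\sum_{i\neq s}G(x_i)\prod_{j\neq i,s}\frac{z-x_j}{x_i-x_j}. \label{lagrange}
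\end{equation}
We check integrality at each prime $p$, choosing $s$ to suit $p$.

\medskip\noindent (a) $p\nmid b$: Here $\nu_p(x_i-x_j)=\nu_p(b^{d_f}-1)$ for $f=\{i,j\}$. Choose a pair $e$ for which this valuation is largest, and take $s\in e$. Every pair $f=\{i,j\}$ occurring in \eqref{lagrange} differs from $e$, and by maximality
$$\nu_p(x_i-x_j)=\nu_p\!\left(\gcd(b^{d_e}-1,\,b^{d_f}-1)\right)=\nu_p\!\left(b^{\gcd(d_e,d_f)}-1\right).$$
For fixed $i$, different values of $j$ correspond to different factors in the definition of $D$. Hence each denominator $\prod_{j\neq i,s}(x_i-x_j)$ has valuation at most $\nu_p(D)$, and $\nu_p(D\gamma_\ell)\geq 0$.

\medskip\noindent (b) $p\mid b$: Take $s=0$. Now $x_i-x_j$ is a $p$-adic unit times $x_{\max(i,j)}$, and $x_{\max(i,j)}$ divides $x_j$. So, up to a $p$-adic unit, each factor in \eqref{lagrange} is $z/x_{\max(i,j)}$ minus an integer. For fixed $i$, as $j$ runs in increasing order through $\{1,\ldots,k\}\setminus\{i\}$, the values of $\max(i,j)$ are at least $2,3,\ldots,k$, respectively. A product of any $\ell$ of the numbers $x_{\max(i,j)}$ therefore divides $x_2\cdots x_{\ell+1}$. Taking the coefficient of $z^\ell$, we get $\nu_p(x_2\cdots x_{\ell+1}\gamma_\ell)\geq 0$.
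\end{proof}

\subsection{Simultaneous approximation}

The next lemma is the heart of the proof. It uses the divided difference of a polynomial $F$ at distinct points,
$$F[t_1,\ldots,t_\ell]=\sum_{1\leq i\leq \ell}\frac{F(t_i)}{\prod_{j\neq i}(t_i-t_j)}.$$
Recall that for $F(z)=z^r$ this is $0$ if $r<\ell-1$, and otherwise it is $H_{r-\ell+1}(t_1,\ldots,t_\ell)$. Here $H_j$ is the sum of all monomials of degree $j$, and $H_0=1$.

\begin{lemma}\label{approx}
Let $\alpha$ be a real number. Suppose that
$$\alpha\, c(m_i)=g_i+\varepsilon_i\qquad(0\leq i\leq k),$$
where the $g_i$ are integers, $\varepsilon_0=0$, and $|\varepsilon_i|\leq 2k/x_i$. Then every $\varepsilon_i$ is zero.
\end{lemma}

\begin{proof}
We first show that the $g_i$ are the values of a polynomial of degree less than $k$. Consider the $k\times(k+1)$ integer matrix with entries $(x_i/x_k)^j$, for $0\leq j<k$ and $0\leq i\leq k$. Let $w_0,\ldots,w_k$ be its maximal minors, taken with alternating signs. By Vandermonde's formula these are nonzero integers with $|w_i|\leq b^{L\binom k2}$. By Laplace expansion, $\sum_i w_iF(x_i)=0$ for every polynomial $F$ of degree less than $k$. Taking $F=\alpha P$ and using \eqref{mk}, we find
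$$\Bigl|\sum_i w_ig_i\Bigr|=\Bigl|\sum_i w_i\varepsilon_i\Bigr|\leq 2k^2\,b^{L\binom k2-m_k}\leq 2k^2\,b^{-2L}<1.$$
So the integer $\sum_i w_ig_i$ is $0$. Let $G(z)=\sum_{j<k}\gamma_jz^j\in\Que[z]$ be the polynomial with $G(x_i)=g_i$ for $1\leq i\leq k$. Since $\sum_i w_iG(x_i)=0$ and $w_0\neq 0$, we also have $G(x_0)=g_0$. Put $R=\alpha P-G$, so that $R(x_i)=\varepsilon_i$ for $0\leq i\leq k$.

Suppose that the $\gamma_j$ are not all equal. Let $\ell$ be the largest index in $\{1,\ldots,k-1\}$ for which $\delta:=\gamma_\ell-\gamma_{\ell-1}$ is nonzero. By Lemma~\ref{denom},
\begin{equation}
|\delta|\geq\frac{1}{b^T\,x_2\cdots x_{\ell+1}}. \label{lower}
\end{equation}

Next we bound $|\delta|$ from above. With $\rho=\alpha-\gamma_{k-1}$ we have $R=\rho P+Q$, where $Q=\gamma_{k-1}P-G$ has degree $\ell-1$ and leading coefficient $\delta$. Hence
$$\eta_0:=R[x_0,\ldots,x_{\ell-1}]=\rho A+\delta,\qquad \eta_1:=R[x_1,\ldots,x_\ell]=\rho B+\delta,$$
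where
$$A=\sum_{0\leq j\leq k-\ell}H_j(x_0,\ldots,x_{\ell-1}),\qquad B=\sum_{0\leq j\leq k-\ell}H_j(x_1,\ldots,x_\ell).$$
We have $B\geq 2$ because $k-\ell\geq 1$, and $A-1\geq 4(B-1)$ because $x_{i-1}\geq 4x_i$. So $A\geq 2B$, and eliminating $\rho$ gives
$$|\delta|=\frac{|A\eta_1-B\eta_0|}{A-B}\leq 2|\eta_1|+|\eta_0|.$$
Now $|R(x_i)|\leq 2k/x_i$, and $|x_i-x_j|\geq x_j/2$ for $i\neq j$. The definition of the divided difference therefore shows, for $s\in\{0,1\}$, that
$$|\eta_s|\leq\frac{\ell\cdot 2k\cdot 2^{\ell-1}}{x_s\cdots x_{s+\ell-1}}\leq\frac{k^2\,2^{k-1}}{x_1\cdots x_\ell}.$$
Since $3k^22^{k-1}\leq 2^{k^9}\leq b^T$, we conclude that
\begin{equation}
|\delta|\leq\frac{b^T}{x_1\cdots x_\ell}. \label{upper}
\end{equation}
Together, \eqref{lower} and \eqref{upper} give $x_1/x_{\ell+1}\leq b^{2T}$. But $x_1/x_{\ell+1}\geq x_1/x_2=b^{2T+1}$, a contradiction.

So all the $\gamma_j$ are equal, and $R$ is a constant multiple of $P$. As $R(x_0)=0$ and $P(x_0)\neq 0$, it follows that $R=0$.
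\end{proof}

\subsection{Covering the residue classes modulo $c(n)$}

Let $\Gamma$ be a lattice of full rank in $\Ree^k$. Its {\it dual} $\Gamma^*$ consists of the vectors whose inner product with every element of $\Gamma$ is an integer. Write $\lambda_1(\Gamma)$ for the Euclidean length of a shortest nonzero vector of $\Gamma$, and $\mu(\Gamma)$ for the largest Euclidean distance from a point of $\Ree^k$ to $\Gamma$. We use the transference theorem of Banaszczyk \cite{Ban}.

\begin{theorem}[Banaszczyk]\label{ban}
For every lattice $\Gamma$ of full rank in $\Ree^k$ we have $\mu(\Gamma)\lambda_1(\Gamma^*)\leq k/2$.
\end{theorem}

\begin{proposition}\label{cover}
Let $T$ and $n$ satisfy \eqref{param}, and let $N$ be a multiple of $E$. Then there is a sum $Y$ of $k$ base-$b$ $k$'th powers such that $Y\equiv N \pmod{c(n)}$ and
$$b^{k(n-T-1)-1}\leq Y<2\,b^{k(n-T-1)}.$$
\end{proposition}

\begin{proof}
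Let
$$\Lambda=\Bigl\{(a_1,\ldots,a_k)\in\Zee^k \ :\ \sum_{1\leq i\leq k}a_i\,c(m_i)\equiv 0 \pmod{c(m_0)}\Bigr\},$$
and put $\theta=(c(m_1),\ldots,c(m_k))/c(m_0)$. By definition $\Lambda$ is the dual of the lattice $\Zee^k+\Zee\theta$, and so $\Lambda^*=\Zee^k+\Zee\theta$. In other words, the vectors of $\Lambda^*$ have coordinates $\varepsilon_i=\alpha\, c(m_i)-g_i$, where $g_0,\ldots,g_k$ are integers and $\alpha=g_0/c(m_0)$.

Let $\Gamma$ be the image of $\Lambda$ under $(a_i)\mapsto(a_i/x_i)$. Then $\Gamma^*$ consists of the vectors $(x_i\varepsilon_i)$ with $(\varepsilon_i)\in\Lambda^*$. Lemma~\ref{approx} shows that $\lambda_1(\Gamma^*)>2k$, and so $\mu(\Gamma)<1/4$ by Theorem~\ref{ban}.

By \eqref{gcdm}, the congruence $\sum_{i=1}^k a_i\,c(m_i)\equiv N\pmod{c(m_0)}$ has integer solutions, and they form a coset of $\Lambda$. For one of these solutions, the point $(a_i/x_i)$ is at distance less than $1/4$ from $(3/4,\ldots,3/4)$. Then $x_i/2<a_i<x_i$, so $a_i\,c(m_i)$ is a $k$'th power of block length $m_i$. The sum $Y$ of these $k$ powers satisfies
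$$b^{km_1-1}\leq Y<\sum_{1\leq i\leq k}b^{km_i}<2\,b^{km_1},$$
and $m_1=n-T-1$.
\end{proof}

\section{The complete proof}

We now assemble the proof of Theorem~\ref{main}. Throughout this section $h=b^{k-1}$. Recall that $s_n$ and $M_n$ are the smallest and largest $k$'th powers of block length $n$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Set $T=k^9$. For $n\geq k^{16}$, both $(T,n)$ and $(2T,n)$ satisfy \eqref{param}. For such $n$ define
$$t_n=s_n+2\,b^{k(n-2T-1)}.$$
Since $s_n\leq\frac23 b^{kn}$, we have $t_n\leq b^{kn}$. So, given a multiple $N\geq b^{k^{17}}$ of $E$, there is an $n\geq k^{16}$ with $t_n\leq N<t_{n+1}$.

It suffices to find a sum $Y$ of $k$ powers such that $Y\equiv N\pmod{c(n)}$ and
\begin{equation}
s_n\leq N-Y\leq hM_n, \label{goal}
\end{equation}
because Lemma~\ref{split} then writes $N-Y$ as a sum of at most $h$ more. There are two cases.

\medskip\noindent (a) $N\leq hM_n$: Apply Proposition~\ref{cover} with $2T$ in place of $T$. Then $0<Y<t_n-s_n$, and \eqref{goal} follows.

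\medskip\noindent (b) $N>hM_n$: Apply Proposition~\ref{cover} with $T$. Since $h\geq 2$ and $Y\leq M_n$, we have $N-Y>M_n\geq s_n$. For the other inequality, note that
$$N-hM_n<t_{n+1}-hM_n=b^{k-1}+b^n\sum_{0\leq j\leq k-2}b^{j(n+1)}+2\,b^{k(n-2T)}.$$
Each of the first two terms on the right is at most $b^{(k-1)(n+1)}$. This in turn is at most $b^{k(n-2T)}$, since $n\geq 2kT+k$. Hence
$$N-hM_n<4\,b^{k(n-2T)}\leq b^{k(n-T-1)-1}\leq Y,$$
which proves \eqref{goal}.
\end{proof}

The lower bound is elementary. Like the argument for binary squares in \cite{MNRS}, it forces the block length of the largest summands and then reduces modulo $c(n)$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $I_n$ be the interval $\bigl[(h-\frac12)b^{kn},\,hb^{kn}\bigr)$. Suppose that $N\in I_n$ is a sum of $h+k-1$ $k$'th powers, some of which may be $0$. Since $N<b^{k(n+1)-1}\leq s_{n+1}$, each summand has block length at most $n$. If fewer than $h$ of them had block length $n$, we would have
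$$N<(h-1)b^{kn}+k\,b^{k(n-1)}\leq (h-\tfrac12)\,b^{kn},$$
which is false. So $N$ is congruent modulo $c(n)$ to a sum of $k-1$ powers of block length less than $n$. Counting $0$, there are exactly $b^{n-1}$ powers of block length less than $n$. Thus $N$ lies in a fixed set of at most
$$b^{(n-1)(k-1)}<c(n)/h$$
residue classes modulo $c(n)$.

The multiples of $E$ fill $c(n)/E$ classes, and $c(n)$ is negligible compared with the length of $I_n$ as $n\to\infty$. So, among the multiples of $E$ in $I_n$, a proportion of at least $1-E/h-o(1)$ are not sums of fewer than $h+k$ powers. Finally, $E<h$: we have $E\leq k\leq h$, and $k=h$ only when $b=k=2$, in which case $E=1$. Since $I_{n+1}=b^kI_n$, these numbers have positive lower density.
\end{proof}

\section{Nine binary cubes}
\label{cubes}

In this section $b=2$ and $k=3$, so $E=1$. With two summands to spare, we can use consecutive block lengths and replace transference by four explicit lattice vectors.

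\begin{lemma}\label{fourcubes}
Let $m\geq 5$ and $y=2^m$. Every integer $N$ can be written as $\sum_{0\leq i\leq 4}e_i\,c(m+i)$ with integers $e_i$ such that
$$y/2\leq e_0<y,\qquad y\leq e_1<2y,\qquad 2y\leq e_2<4y,\qquad 4y\leq e_3<59y/8.$$
\end{lemma}

\begin{proof}
For $e=(e_0,\ldots,e_4)\in\Ree^5$, put $F_e(z)=\sum_i e_iz^i$ and
$$\Phi(e)=\sum_{0\leq i\leq 4}e_i\,c(m+i)=F_e(1)+yF_e(2)+y^2F_e(4).$$
We say that $e$ has {\it type} $(\sigma,\tau)$ if
$$F_e(1)=\sigma y,\qquad F_e(2)=\tau y-\sigma,\qquad F_e(4)=-\tau.$$
In that case $\Phi(e)=0$. Write $y=32+96r$ if $m$ is odd and $y=64+96r$ if $m$ is even; in both cases $r$ is a nonnegative integer. Direct substitution verifies the following types.
$$
\begin{array}{l|l|c}
 & \text{vector} & \text{type}\\ \hline
\text{all } m & v_1=(0,\ -8,\ 14,\ -7,\ 1) & (0,0)\\
 & v_2=(-8,\ 6,\ 7,\ -6,\ 1) & (0,0)\\ \hline
m \text{ odd} & v_3=(4,\ -3,\ 40+128r,\ 34+96r,\ -11-32r) & (2,8)\\
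 & v_4=(-3,\ -13-16r,\ 3-52r,\ 60+214r,\ -15-50r) & (1,7)\\ \hline
m \text{ even} & v_3=(3,\ -2,\ 8+16r,\ 74+108r,\ -19-28r) & (1,5)\\
 & v_4=(13,\ 45+80r,\ 96+164r,\ -111-182r,\ 21+34r) & (1,-1)
\end{array}
$$
The vectors $v_1,v_2$ are linearly independent, and so are the types of $v_3,v_4$. Hence $v_1,\ldots,v_4$ is a basis of the real hyperplane $\Phi=0$.

The numbers of integers in the four prescribed ranges are
$$(K_0,K_1,K_2,K_3)=(y/2,\ y,\ 2y,\ 27y/8).$$
For $0\leq i\leq 3$, let $S_i$ be the sum of the absolute values of the $i$'th coordinates of $v_1,\ldots,v_4$. The table shows that $(S_0,S_1,S_2,S_3)$ is bounded coordinatewise by
\begin{align*}
(15,\,30+16r,\,64+180r,\,107+310r)&\leq(16+48r,\,32+96r,\,64+192r,\,108+324r),\\
(24,\,61+80r,\,125+180r,\,198+290r)&\leq(32+48r,\,64+96r,\,128+192r,\,216+324r),
\end{align*}
for $m$ odd and $m$ even, respectively. That is, $S_i\leq K_i$.

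By Lemma~\ref{gcdlem} there is an $e'\in\Zee^5$ with $\Phi(e')=N$. Define $\xi\in\Ree^5$ by letting $\xi_i$, for $0\leq i\leq 3$, be the mean of the integers in the $i$'th range, and choosing $\xi_4$ so that $\Phi(\xi)=N$. Then $\xi=e'+\sum_j\beta_jv_j$ for some real $\beta_j$. Round each $\beta_j$ to a nearest integer. This gives $e\in\Zee^5$ with $\Phi(e)=N$ and $|e_i-\xi_i|\leq S_i/2\leq K_i/2$ for $0\leq i\leq 3$. An integer outside the $i$'th range is at distance at least $(K_i+1)/2$ from $\xi_i$, so $e_i$ lies in that range.
\end{proof}

\begin{theorem}\label{nine}
Every integer $N\geq 2^{27}$ is a sum of at most nine binary cubes.
\end{theorem}

\begin{proof}
Put $f(y)=2593y^3+187y^2+16y$. Since $f(32)<2600\cdot 2^{15}<2^{27}$, there is a $y=2^m$ with $m\geq 5$ and $f(y)\leq N<f(2y)$. As $y\geq 32$, we have
$$N<20744y^3+748y^2+32y\leq 20772y^3.$$
Apply Lemma~\ref{fourcubes} and set $Y=\sum_{0\leq i\leq 3}e_i\,c(m+i)$. Then $Y$ is a sum of four binary cubes, $c(m+4)$ divides $N-Y$, and
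\begin{align*}
Y&\geq(\tfrac12+4+32+256)\,y^3=(292+\tfrac12)\,y^3,\\
Y&<(1+8+64)\,y^3+\tfrac{59}{8}\,y\,(64y^2+8y+1)<545y^3+59y^2+8y.
\end{align*}
Therefore
$$s_{m+4}=2048y^3+128y^2+8y\leq N-Y\leq(20480-\tfrac12)\,y^3\leq 5(4096y^3-1)=5M_{m+4}.$$
By Lemma~\ref{split}, $N-Y$ is a sum of at most five binary cubes.
\end{proof}

Kane, Sanna, and Shallit \cite[Section 5]{KSS} report that they verified their conjecture up to $2^{27}$. Combining that computation, which we have not repeated, with Theorem~\ref{nine} gives the conjecture in full.

\begin{corollary}
Exactly $4921$ natural numbers are not sums of at most nine binary cubes, and none of them exceeds $147615$.
\end{corollary}

\section{Final remarks}

Because the threshold in Theorem~\ref{main} has only polynomially many digits, dropping the requirement that $N$ be large costs at most a factor polynomial in $k$, for fixed $b$.

\begin{corollary}
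If $N$ is a sum of base-$b$ $k$'th powers, then it is a sum of at most $k^{16}(b^k+2)$ of them.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} we may assume that $N<b^{k^{17}}$, so only block lengths $m\leq k^{16}$ can occur. Write $N=\sum_m X_m$, where each $X_m$ is a multiple of $c(m)$ that is either $0$ or at least $s_m$. Among all such expressions, take the one for which $(\ldots,X_2,X_1)$ is lexicographically largest. With $M_0=0$, we have
$$(b^k+1)M_m=M_{m+1}+b^kM_{m-1}\qquad(m\geq 1).$$
If $X_m\geq(b^k+2)M_m$ for some $m$, this identity lets us move $(b^k+1)M_m$ from $X_m$ to its neighbors, giving a lexicographically larger expression. Hence $X_m<(b^k+2)M_m$ for all $m$, and Lemma~\ref{split} applies.
\end{proof}

We have not tried to optimize the exponent $17$ in Theorem~\ref{main}. It would be interesting to know the true size of the largest multiple of $E$ that is not a sum of at most $b^{k-1}+k$ powers, and in particular to find the largest integer that is not a sum of at most seven binary cubes. Kane, Sanna, and Shallit also proposed a route to better bounds through a conjecture on the uniqueness of sums of $k$ powers with consecutive block lengths \cite[Section 5]{KSS}. Our proof does not use that conjecture and does not decide it.

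\end{document}
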